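\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\as}{\bar{a}}
\newcommand{\bs}{\bar{b}}
\newcommand{\es}{\bar{e}}
\newcommand{\qs}{\bar{q}}
\newcommand{\rs}{\bar{r}}
\newcommand{\ts}{\bar{t}}
\newcommand{\xs}{\bar{x}}
\newcommand{\zs}{\bar{z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GF}{\ensuremath{\mathrm{GF}}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Arity}{\mathrm{ar}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\phi}{\varphi}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

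\title{Parity Models and the Guarded Fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{guarded fragment, finite model property, parity construction}

\begin{abstract}
Fiuk showed that satisfiable sentences of the Guarded Fragment have models of size $2^{2^{O(\ell\log\ell)}}$, where $\ell$ is the length of the sentence, and that this bound is attained. We give short proofs of both halves of this theorem, with equality and constants allowed. For the upper bound we adapt a parity device from work on extending partial automorphisms: elements carry sets of formulas, and the type of a tuple is the symmetric difference of these sets. The model is defined in one step and verified by one induction on formulas, without normal forms, probability or number theory. For the lower bound we write down a sentence of length $O(n)$, with three relation symbols, all of whose models have at least $2^{n!}$ elements.
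\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work in First-Order Logic with equality and constants, but with no other function symbols. The Guarded Fragment (\GF) admits quantifiers only in the patterns
\[
  \exists\xs\,(\gamma\wedge\psi)
  \qquad\text{and}\qquad
  \forall\xs\,(\gamma\rightarrow\psi),
\]
where the \emph{guard} $\gamma$ is an atom containing the variables $\xs$ and all free variables of $\psi$. For instance,
\[
  \exists x,y\;E(x,y)\;\wedge\;
  \forall x,y\,\big(E(x,y)\rightarrow\big(\neg E(y,x)\wedge\exists z\,E(y,z)\big)\big)
\]
is guarded, and it holds in a directed triangle. Adding the transitivity of $E$ would leave only infinite models, but transitivity is not guarded. The fragment is due to Andr\'eka, van Benthem and N\'emeti~\cite{ABN98}. Gr\"adel~\cite{Gra99} determined its complexity and proved that it has the \emph{finite model property}: each of its satisfiable sentences is true in some finite structure.

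\runin{Motivations.}
Gr\"adel's proof rests on Herwig's theorem on extending partial isomorphisms~\cite{Her95}, and gives models of triply exponential size. B\'ar\'any, Gottlob and Otto~\cite{BGO14} reached a doubly exponential bound through a theory of finite hypergraph covers; see also~\cite{PH23}. Fiuk~\cite{Fiuk26} then gave a much more accessible proof, modelled on the probabilistic argument of Gurevich and Shelah~\cite{GS83}, together with a matching lower bound.

Fiuk's proof is the simplest that we know of, and it still has several layers. The sentence is put in normal form, and a set of atomic types witnessing its satisfiability is extracted. Types are then assigned at random to larger and larger tuples, subject to a compatibility test, and the probability of a missing witness is estimated. A deterministic variant uses primes and the Chinese remainder theorem instead. The lower bound needs a decomposition lemma for permutations from~\cite{FKM24}, which is implemented in the logic with a counter. We show that all these layers can be removed.

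\runin{Main Contribution.}
We give a new, self-contained proof of the main theorem of~\cite{Fiuk26}. As there, the length $|\phi|$ of a formula is its number of symbols, each variable, constant or relation symbol counting as one. Logarithms are binary.

\begin{thm}[{\cite[Theorem~1.1]{Fiuk26}}]\label{thm:main}
There are constants $0<C_{\mathrm{lb}}<C_{\mathrm{ub}}$ with the following properties.
\begin{enumerate}
\item\label{main:upper} If a \GF-sentence $\phi$ is satisfiable, then it has a model with at most
\[ 2^{2^{\,C_{\mathrm{ub}}\cdot|\phi|\cdot\log|\phi|}} \]
elements.
\item\label{main:lower} For each $n\in\N$ there is a satisfiable \GF-sentence $\phi_n$ with $|\phi_n|\ge n$, all of whose models have at least
\[ 2^{2^{\,C_{\mathrm{lb}}\cdot|\phi_n|\cdot\log|\phi_n|}} \]
elements.
\end{enumerate}
\end{thm}

Our proof gives $C_{\mathrm{ub}}=2$. As in~\cite{Fiuk26}, the sentences $\phi_n$ use neither equality nor constants.

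The same construction also yields Fiuk's finer bound, for which he needs a second sampling algorithm. Let $\sigma_{\mathrm{nf}}$ be the signature of $\phi$, expanded by one relation symbol $R_\chi$ for each quantified subformula $\chi$ that has free variables; the arity of $R_\chi$ is the number of these variables. Let $k$ be the largest arity in $\sigma_{\mathrm{nf}}$, and let $\Cons$ be its set of constants. The number of atomic $k$-types over $\sigma_{\mathrm{nf}}$ is the number $T$ given by
\[
  \log T=\sum_{R\in\sigma_{\mathrm{nf}}}(k+|\Cons|)^{\Arity(R)},
\]
where $R$ ranges over relation symbols.

\begin{thm}\label{thm:precise}
If $\phi$ is a satisfiable \GF-sentence and $k\ge2$, then $\phi$ has a model with at most
\[ T^{\,1-(1-1/k)^k}\cdot\log T \]
elements.
\end{thm}

Since $(1-1/k)^k$ increases to $1/e$, this implies the bound $C_t\cdot T^{1-1/e+\varepsilon_t}$ for $k\ge t\ge 2$ of~\cite[Theorem~1.2]{Fiuk26}: take $\varepsilon_t=2\big(1/e-(1-1/t)^t\big)$.

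\runin{Related Work.}
The parity device is borrowed. Evans, Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{EHKN20} extend partial automorphisms of graphs using vertices $(i,f)$, where $f$ is a $0$--$1$ \emph{valuation function} and adjacency is a sum of valuations modulo~$2$. According to~\cite{BCHK23}, Andr\'eka and N\'emeti found the same construction independently. Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il~\cite{HKN22} carry it over to relational structures, and valuation functions appear earlier in the work of Hodkinson and Otto~\cite{HO03}. In the parity constructions, $i$ ranges over the vertices of the structure to be extended. Here it ranges only over a few variables, the valuations are defined on formulas, and no automorphisms are needed. This is what keeps the model doubly exponential.

The closest construction for \GF{} is Fiuk's deterministic one~\cite[Section~7]{Fiuk26}, which also arranges the elements in layers and selects the type of a tuple by summing data held by its entries. The induction that verifies our model is the familiar argument for invariance under guarded bisimulation~\cite{ABN98}.

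In the lower bound we keep Fiuk's plan: generate all permutations from a transposition and a cycle, and reach every set of permutations by toggling one at a time. What we change is the way of singling out the permutation to be toggled.

\runin{Technical Overview.}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:parity} builds the finite model and proves the upper bounds. Section~\ref{sec:tight} proves the lower bound, and Section~\ref{sec:conclusions} closes with the limits of the method. No result from the literature is used in the proofs.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$ and $\sd$ for symmetric difference. To \emph{toggle} $x$ in a set $S$ is to replace $S$ by $S\sd\{x\}$. Two tuples \emph{agree on} $I$ if their $i$th entries are equal for every $i\in I$.

\runin{Syntax.}
The formulas of \GF{} are built from relational atoms and equalities by the Boolean connectives (including $\top$, $\bot$ and $\leftrightarrow$) and the two guarded patterns above. Equalities may be guards, and $\exists\xs\,\gamma$ stands for $\exists\xs\,(\gamma\wedge\top)$. A block $\exists\xs$ or $\forall\xs$ counts as a single quantifier when we speak of subformulas. A formula is \emph{basic} if it is a relational atom or begins with a quantifier.

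In Section~\ref{sec:parity} we read $\forall\xs\,(\gamma\rightarrow\psi)$ as $\neg\exists\xs\,(\gamma\wedge\neg\psi)$. This affects neither the number of occurrences of basic subformulas, which is at most $|\phi|$, nor their free variables.

\runin{Constants.}
Suppose that a model of $\phi$ gives two constants the same value, and replace one by the other throughout $\phi$. The new sentence is satisfiable and equally long, and each of its models expands to a model of $\phi$. For upper bounds we may therefore make the \emph{standard name assumption}: the set $\Cons$ of constants is part of the domain, and each constant denotes itself. The other elements are \emph{unnamed}.

\section{The Parity Model Construction}\label{sec:parity}

\subsection{Informal Overview}

We want to glue together finitely many copies of short tuples from a given model $\fA$. Overlapping copies must agree on their common part, and each part of a copy must be extendable in every way that $\fA$ prescribes.

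To achieve this, we split the truth value of a formula into bits, one for each element that the formula mentions, and recover it as their sum modulo~$2$. Overlapping tuples then agree, because they add up the same bits. Extensions exist, because a new element can set the value of every formula that mentions it by the choice of its own bits. Many tuples will add up to something that does not occur in $\fA$. We do not use them as copies, and a guarded quantifier only ever looks inside a copy.

\subsection{Construction and Correctness}

Let $\phi$ be a \GF-sentence. Fix $w\ge1$ such that every subformula of $\phi$ has at most $w$ free variables. Take fresh variables $p_1,\dots,p_w$, called \emph{parameters}, and let $K=\{p_1,\dots,p_w\}\cup\Cons$. An \emph{instance} is a formula obtained from a subformula of $\phi$ by substituting terms from $K$ for all its free variables. For an instance $\theta$, let $I(\theta)$ be the set of those $i$ for which $p_i$ occurs in $\theta$. Put
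\[
  \Sigma_i=\{\,\theta \mid \theta\text{ is a basic instance and } i\in I(\theta)\,\},
  \qquad
  \Sigma=\Sigma_1\cup\dots\cup\Sigma_w .
\]
By symmetry, the sets $\Sigma_i$ all have the same size $N$. We regard a $w$-tuple $\as$ as the assignment $p_i\mapsto a_i$. Thus we write $\fA\models\theta[\as]$, and $\ts[\as]$ is the value of a tuple $\ts$ of terms from $K$.

\begin{prop}\label{prop:upper}
If $\phi$ has a model $\fA$ satisfying the standard name assumption, then it has a model with at most $|\Cons|+w\cdot2^N$ elements.
\end{prop}

\runin{Proof of Proposition~\ref{prop:upper}.}
We may assume that $\fA$ has at least $w$ unnamed elements, since otherwise $\fA$ is small enough. A \emph{source} is a $w$-tuple of distinct unnamed elements of $\fA$. A \emph{code} is a tuple
\[
  \bs=\big\langle(1,S_1),\dots,(w,S_w)\big\rangle
  \qquad\text{with } S_i\subseteq\Sigma_i \text{ for all } i\in[w].
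\]
A source $\as$ \emph{matches} this code, written $\as\sim\bs$, if
\begin{equation}\label{eqn:match}
  \{\,\theta\in\Sigma\mid\fA\models\theta[\as]\,\}=S_1\sd\cdots\sd S_w .
\end{equation}

The domain of our model $\fB$ consists of the constants and the entries of all matched codes, so it has at most $|\Cons|+w\cdot2^N$ elements. Constants denote themselves, and the relations are copied along matches:
\[
  R^{\fB}=\big\{\,\ts[\bs]\;\big|\;R(\ts)\text{ is an instance, }\as\sim\bs,\text{ and }\fA\models R(\ts)[\as]\,\big\}.
\]
We show that $\fB\models\phi$ in three claims.

\begin{clm}[Agreement]\label{clm:agree}
Let $\as\sim\bs$ and $\as'\sim\bs'$, and let $\theta$ be a basic instance. If $\bs$ and $\bs'$ agree on $I(\theta)$, then $\fA\models\theta[\as]$ iff $\fA\models\theta[\as']$.
\end{clm}

\begin{proof}
If $I(\theta)$ is empty, then $\theta$ is a sentence. Otherwise $\theta\in\Sigma$, and whether $\theta$ lies in the right side of~\eqref{eqn:match} depends only on the sets $S_i$ with $i\in I(\theta)$.
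\end{proof}

\begin{clm}[Extension]\label{clm:extend}
Every source matches some code. Moreover, if $\as\sim\bs$ and a source $\as'$ agrees with $\as$ on $I\subseteq[w]$, then $\as'$ matches a code that agrees with $\bs$ on $I$.
\end{clm}

\begin{proof}
For the first statement, put each $\theta\in\Sigma$ that is true at the source into exactly one set $S_i$ with $i\in I(\theta)$. For the second, start from $\bs$. Each $\theta\in\Sigma$ whose truth values at $\as$ and $\as'$ differ contains some $p_j$ with $j\notin I$. Choose one such $j$ and toggle $\theta$ in $S_j$.
\end{proof}

\begin{clm}[Truth]\label{clm:truth}
If $\as\sim\bs$, then for every instance $\theta$ we have $\fA\models\theta[\as]$ iff $\fB\models\theta[\bs]$.
\end{clm}

\begin{proof}
We use induction on the number of connectives and quantifiers in $\theta$, for all matches at once. Boolean connectives are immediate. So are equalities, since distinct terms of $K$ have distinct values under both $\as$ and $\bs$.

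\smallskip\noindent\emph{Relational atoms.}
Let $\theta=R(\ts)$. If $\fA\models\theta[\as]$, then $\fB\models\theta[\bs]$ by definition. Conversely, let $\fB\models\theta[\bs]$. Then $\ts[\bs]=\ts'[\bs']$ for some match $\as'\sim\bs'$ and some instance $R(\ts')$ true at $\as'$. Under any code, a constant can be denoted only by itself, and a pair $(i,S)$ only by $p_i$. Hence $\ts'=\ts$, and $\bs'$ agrees with $\bs$ on $I(\theta)$. Claim~\ref{clm:agree} gives $\fA\models\theta[\as]$.

\smallskip\noindent\emph{Quantifiers.}
Let $\theta=\exists\xs\,\eta(\xs)$, where $\eta=\gamma\wedge\psi$, and let $I=I(\theta)$. For every tuple $\ts$ of terms from $K$, the formula $\eta(\ts)$ is an instance to which the inductive hypothesis applies. The guard $\gamma$ contains $\xs$ and all $p_i$ with $i\in I$. By the choice of $w$, we have $|I|+|\xs|\le w$.

Suppose that $\fA\models\theta[\as]$, with witnesses $\es$. As $|I|+|\xs|\le w$, there is a source $\as'$ that agrees with $\as$ on $I$ and contains all unnamed entries of $\es$. Then $\es=\ts[\as']$ for some $\ts$, and $\fA\models\eta(\ts)[\as']$. By Claim~\ref{clm:extend}, $\as'$ matches a code $\bs'$ that agrees with $\bs$ on $I$. By induction, $\fB\models\eta(\ts)[\bs']$. Hence $\fB\models\theta[\bs']$, and so $\fB\models\theta[\bs]$.

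Suppose that $\fB\models\theta[\bs]$, with witnesses $\es$. The guard is then a true atom of $\fB$ whose arguments include $\es$ and all $b_i$ with $i\in I$. There is a match $\as'\sim\bs'$ such that each of these arguments is a constant or an entry of $\bs'$. For a relational guard this is the definition of $R^{\fB}$. For an equality guard it holds because the two arguments are a single element of $\fB$. Now $b_i$ can occur in a code only at position $i$, so $\bs'$ agrees with $\bs$ on $I$. Moreover, $\es=\ts[\bs']$ for some $\ts$, and therefore $\fB\models\eta(\ts)[\bs']$. By induction, $\fA\models\eta(\ts)[\as']$. Hence $\fA\models\theta[\as']$, and Claim~\ref{clm:agree} gives $\fA\models\theta[\as]$.
\end{proof}

A match exists by Claim~\ref{clm:extend}, and $\phi$ is an instance of itself. Thus $\fB\models\phi$ by Claim~\ref{clm:truth}, which proves Proposition~\ref{prop:upper}.\qed

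\subsection{Counting Instances}

Both upper bounds now follow by estimating $N$.

\runin{Proof of Theorem~\ref{thm:main}(\ref{main:upper}).}
Let $\ell=|\phi|$. Let $w$ be the number of distinct variables in $\phi$, or $1$ if there are none. Then $|K|=w+|\Cons|\le\ell$. There are at most $\ell$ basic subformulas, each with at most $\ell^w$ instances, so $N\le\ell^{w+1}\le\ell^{\ell+1}$. Proposition~\ref{prop:upper} gives a model of size at most
\[
  \ell\cdot2^{\ell^{\ell+1}}\le2^{\ell^{2\ell}}=2^{2^{\,2\ell\log\ell}}.
\]
Hence we can take $C_{\mathrm{ub}}=2$.\qed

\runin{Proof of Theorem~\ref{thm:precise}.}
Identifying constants does not change $k$ or increase $T$, so we make the standard name assumption. The free variables of any subformula lie within a single guard, and $k\ge2$ covers equality guards. We can thus take $w=k$. Put $m=|K|=k+|\Cons|$.

Each member of $\Sigma_1$ is described by an atom $R(\ts)$ over $\sigma_{\mathrm{nf}}$, where $\ts$ is a tuple from $K$ containing $p_1$; for an instance of a quantified subformula $\chi$ we use $R=R_\chi$. Since $\Arity(R)\le k\le m$,
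\[
  N\le\sum_{R\in\sigma_{\mathrm{nf}}}\big(m^{\Arity(R)}-(m-1)^{\Arity(R)}\big)
  \le\big(1-(1-1/k)^k\big)\cdot\log T .
\]
Proposition~\ref{prop:upper} gives a model of size at most $m\cdot2^N$, and $m\le m^k\le\log T$.\qed

\begin{rem}
For a bounded number of variables, the estimate $N\le\ell^{w+1}$ gives models of singly exponential size, whatever the arities and the number of constants. This is another known bound (see~\cite{BGO14,Fiuk26}), obtained here with no change to the construction.
\end{rem}

\section{Tightness Analysis: A Short Sentence with Large Models}\label{sec:tight}

The lower bound comes from the following counterpart of~\cite[Proposition~5.1]{Fiuk26}.

\begin{prop}\label{prop:lower}
For each $n\ge3$ there is a satisfiable \GF-sentence $\phi_n$ of length $\Theta(n)$, all of whose models have at least $2^{n!}$ elements. It has no equality, no constants, and three relation symbols, of arity at most $n+2$.
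\end{prop}

We let each element $v$ store a set of permutations of $n$ fixed elements, using a relation $M$. It also stores a linear order on these $n$ elements, using a relation $L$. A step from $u$ to $v$, recorded by a relation $G$, toggles the permutations that are increasing in the order of $v$. There is exactly one such permutation, and being increasing is expressible in length $O(n)$.

\runin{Proof of Proposition~\ref{prop:lower}.}
Write $\zs=\langle z_1,\dots,z_n\rangle$, let $\alpha\oplus\beta$ abbreviate $\neg(\alpha\leftrightarrow\beta)$, and put
\[
  \Inc(\zs,v)\;:=\;\bigwedge_{i=1}^{n-1}L(z_i,z_{i+1},v).
\]
We define
\[
  \phi_n\;:=\;\exists\zs,u,v\;G(\zs,u,v)\;\wedge\;\forall\zs,u,v\,\big(G(\zs,u,v)\rightarrow\psi\big),
\]
where $\psi$ is the conjunction of the following formulas:
\begin{gather}
  G(z_2,z_1,z_3,\dots,z_n,u,v)\wedge G(z_2,\dots,z_n,z_1,u,v),\label{ax:perm}\\
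  \big(L(z_1,z_2,v)\oplus L(z_2,z_1,v)\big)\wedge
  \big((L(z_1,z_2,v)\wedge L(z_2,z_3,v))\rightarrow L(z_1,z_3,v)\big),\label{ax:order}\\
  \big(M(\zs,u)\oplus M(\zs,v)\big)\leftrightarrow\Inc(\zs,v),\label{ax:toggle}\\
  \exists v'\,\big(G(\zs,v,v')\wedge\Inc(\zs,v')\big).\label{ax:next}
\end{gather}
This sentence is guarded, and $n\le|\phi_n|\le Dn$ for an absolute constant $D\ge1$. The next two claims complete the proof.

\begin{clm}
The sentence $\phi_n$ has a model.
\end{clm}

\begin{proof}
Let $P$ be the set of tuples that list $[n]$ without repetition, and take the domain $[n]\uplus(P\times2^P)$. For $i,j\in[n]$, $\qs,\rs,\rs'\in P$ and $F,F'\subseteq P$, let
\begin{align*}
  L\big(i,j,(\rs,F)\big)&\iff i\text{ precedes }j\text{ in }\rs,\\
  M\big(\qs,(\rs,F)\big)&\iff\qs\in F,\\
  G\big(\qs,(\rs,F),(\rs',F')\big)&\iff F'=F\sd\{\rs'\},
\end{align*}
and let no other facts hold. Then $G$ is non-empty, and~\eqref{ax:perm} and~\eqref{ax:order} are clear. Consider a fact $G(\qs,(\rs,F),(\rs',F'))$. Both sides of~\eqref{ax:toggle} say that $\qs=\rs'$, and $v'=(\qs,F'\sd\{\qs\})$ is a witness for~\eqref{ax:next}.
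\end{proof}

\begin{clm}
Every model of $\phi_n$ has at least $2^{n!}$ elements.
\end{clm}

\begin{proof}
Fix a fact $G(\as,d_0,e_0)$ of the model, and let $P$ be the set of rearrangements of $\as$. For an element $e$, put $F(e)=\{\qs\in P\mid M(\qs,e)\}$. Write $d\to e$ if $G(\as,d,e)$ holds. The transposition and the cycle in~\eqref{ax:perm} generate all permutations of $[n]$. Hence $d\to e$ iff $G(\qs,d,e)$ holds for some $\qs\in P$, and in that case it holds for all $\qs\in P$.

Let $d\to e$. By~\eqref{ax:order}, applied to all $\qs\in P$, the entries of $\as$ are pairwise distinct, and $L(\cdot,\cdot,e)$ restricted to pairs of distinct entries is a strict linear order. In particular $|P|=n!$, and exactly one $\qs\in P$ satisfies $\Inc(\qs,e)$. By~\eqref{ax:toggle}, this $\qs$ is the only member of $F(d)\sd F(e)$.

Now take any $\qs\in P$. By~\eqref{ax:next} there is an $e'$ with $e\to e'$ and $\Inc(\qs,e')$. The previous paragraph, applied to $e\to e'$, gives $F(e')=F(e)\sd\{\qs\}$. So the non-empty family $\{F(e)\mid d\to e\text{ for some }d\}$ is closed under toggling any member of $P$. It therefore contains all $2^{n!}$ subsets of $P$.
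\end{proof}

\runin{Proof of Theorem~\ref{thm:main}(\ref{main:lower}).}
For $n\ge3$ we have $\log n!\ge\frac12n\log n$ and
\[
  |\phi_n|\cdot\log|\phi_n|\le Dn\log(Dn)\le D(1+\log D)\cdot n\log n .
\]
Thus Proposition~\ref{prop:lower} gives the bound with $C_{\mathrm{lb}}=1/\big(2D(1+\log D)\big)<2$. For $n<3$, take $\phi_n=\phi_3$.\qed

\section{Conclusions}\label{sec:conclusions}

The finite model property of \GF, with its optimal size bound, follows from two facts about sums modulo~$2$: a sum is determined by its summands, and any one summand can set it to either value. Guardedness is needed to place the parameters and witnesses of a quantifier inside one matched code.

This also shows where the construction stops. Two distinct elements $(i,S)$ and $(i,S')$ never share a code, so we do not handle unguarded quantification over pairs. In particular, we do not reprove the finite model property of the equality-free Triguarded Fragment~\cite{Fiuk26,KRS26}. Likewise, a clique in $\fB$ need not lie in a single matched code, so the argument does not cover the Clique-Guarded Fragment~\cite{BGO14}. It would be interesting to find equally short constructions for these two logics.

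\end{document}
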